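\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Dih}{\mathbb Z_2\ast\mathbb Z_2}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Locally connected boundaries without filters]{A classification of right-angled Coxeter groups with locally connected boundary, without filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Camp and Mihalik determined which right-angled Coxeter groups without $\mathbb Z^3$ subgroups have locally connected CAT(0) boundary. We give a short proof of their theorem, which follows one sequence of vertices in the Cayley graph instead of controlling an infinite planar diagram. The argument does not need the restriction on flats. If a right-angled Coxeter group has no infinite dihedral visual direct factor, then each of its CAT(0) boundaries is locally connected exactly when its presentation graph has no virtual factor separator. This is the classification conjectured by Mihalik, Ruane and Tschantz.
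\end{abstract}

\maketitle

\section{Introduction}

This paper decides when the boundary of a CAT(0) space $X$ with a geometric action of a right-angled Coxeter group $W$ is locally connected. The answer is given by a condition on the presentation graph, the absence of a \emph{virtual factor separator} (Definition \ref{vfs}). As is customary, $W$ is said to have locally connected boundary if $\partial X$ is locally connected for every such $X$, and non-locally connected boundary if this holds for no such $X$.

Mihalik, Ruane and Tschantz \cite{MRT} introduced virtual factor separators, showed that they obstruct local connectivity outside a case involving suspensions, and conjectured that they are the only obstruction. They proved this when the graph also has no product separator. Their method is to span two geodesic rays by an infinite planar diagram, called a filter, whose limit set is small and connected. Camp and Mihalik \cite{CM} proved the conjecture for groups with no visual $(\Dih)^3$. They show that a filter can then become wide in at most two directions at each vertex, they transport these directions through the filter, and they steer its construction between them. Filters have since been applied to other kinds of boundary \cite{CL,Mu}. We know of no other proof of the theorem of \cite{CM}, and of no proof of the full conjecture.

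Our argument is by contradiction. Suppose a partition of a small neighborhood in $\partial X$ separates two very close points. The partition induces a coloring of the Cayley graph, and there is a vertex where the color changes. We push this vertex to infinity inside the neighborhood, which is impossible. The basic move pushes it any distance away from a chosen wall behind it. We pick $k$ walls that lie beyond nearly all the others behind the vertex, and push away from each of them, in proportions read off from the incoming CAT(0) geodesic. If the $k$ pushes commute, the Pythagorean theorem shows that we have moved almost straight ahead. If they do not, then $k$ drops, and this can happen only boundedly often.

Several ingredients are borrowed. Lemma \ref{link} is a form of \cite[Lemma 5.5]{MRT}, and its use for steering is due to Camp and Mihalik. The proof of Lemma \ref{push} raises a path across the fans of \cite{MRT}, in the manner of \cite{BB}. Words like the one in Lemma \ref{sigma} are a familiar source of strongly separated walls \cite{BC}. Lemma \ref{track} is from \cite{MRT} (see also \cite{MT2}), and so is Proposition \ref{nonlc}, whose idea goes back to \cite{MR}. All of these statements are proved here. Beyond textbook facts we quote only Monod's splitting theorem, for direct products, and the criteria for hyperbolicity and one-endedness, for part (1) below.

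Section 2 describes the partial order on walls, and Section 3 relates it to distances in $X$. Section 4 contains the pushing argument and the proof of the following theorem.

\begin{thm}[Camp--Mihalik]\label{CMthm}
Let $(W,S)$ be a one-ended right-angled Coxeter system with no visual subgroup isomorphic to $(\Dih)^3$.
\begin{enumerate}
\item Suppose $W$ is a visual product $(\Dih)\times A$. Then $A$ is word hyperbolic, and every CAT(0) boundary of $W$ is homeomorphic to the suspension of $\partial A$. This space fails to be locally connected iff $A$ has infinitely many ends.
\item If $W$ is not such a product, then $W$ has locally connected boundary iff $(W,S)$ has no virtual factor separator.
\end{enumerate}
\end{thm}

We deduce it from a statement with no hypothesis on flats.

\begin{thm}\label{main}
Let $(W,S)$ be a right-angled Coxeter system that is not a visual product $(\Dih)\times A$, and let $W$ act geometrically on a CAT(0) space $X$. Then $\partial X$ is locally connected iff $(W,S)$ has no virtual factor separator.
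\end{thm}

\begin{cor}\label{allornone}
If one CAT(0) boundary of a right-angled Coxeter group is locally connected, then all of them are.
\end{cor}

Section 5 gives a group covered by Theorem \ref{main} but by neither \cite{MRT} nor \cite{CM}.

\section{Preliminaries}

Our reference for Coxeter groups is \cite{Davis}. Throughout, $(W,S)$ is a right-angled Coxeter system, $N=|S|$ is finite, $\Lambda$ is the Cayley graph, and $|w|$ is the word length of $w\in W$. A subgroup is \textbf{visual} if it is generated by a subset of $S$.

\begin{defn}
The \textbf{presentation graph} $\Gamma$ has vertex set $S$, and two letters are \textbf{adjacent} if they are distinct and commute. A \textbf{clique} is a set of pairwise adjacent letters, possibly empty. For $T\subset S$, $\lk(T)$ is the set of letters adjacent to every letter of $T$. We say $T$ \textbf{separates} $\Gamma$ if $\Gamma-T$ has at least two components. The system is \textbf{irreducible} if the complementary graph of $\Gamma$ is connected.
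\end{defn}

\begin{defn}
The \textbf{wall} of a reflection (a conjugate of a letter) is the set of edges of $\Lambda$ that it flips. These edges share a label, and removing them cuts $\Lambda$ into two sides. For walls $P$ and $Q$, write $P\le Q$ if the side of $Q$ not containing $1$ lies in the side of $P$ not containing $1$. We then say $P$ is \textbf{below} $Q$ and $Q$ is \textbf{above} $P$. Put $I(P,Q)=\{J:P\le J\le Q\}$.

The \textbf{walls of} $w\in W$ are those separating $1$ from $w$. They form a downward closed set $\cW(w)$. Write $u\le w$ if $\cW(u)\subset\cW(w)$, and in that case put $\cW(u,w)=\cW(w)-\cW(u)$.
\end{defn}

The next lemma is standard. It combines Tits' solution of the word problem \cite[Chapter 3]{Davis} with the fact that walls with non-adjacent labels do not cross. Parts (3) and (4) say that $\cW(w)$ is the heap of $w$ in the sense of \cite{St}.

\begin{lemma}\label{heap}
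\begin{enumerate}
\item A word is geodesic iff between any two equal letters there is a letter that does not commute with them.
\item An edge path is geodesic iff it crosses no wall twice. Thus the distance in $\Lambda$ from $u$ to $w$ is $|\cW(u)\mathbin{\triangle}\cW(w)|$.
\item Given a geodesic from $1$ to $w$, the order on $\cW(w)$ is generated by the relations $P<Q$ in which $P$ is crossed before $Q$ and their labels are not adjacent.
\item The orders in which geodesics from $1$ to $w$ cross their walls are exactly the linear extensions of $\cW(w)$. Hence the downward closed subsets of $\cW(w)$ are the sets $\cW(u)$ with $u\le w$.
\end{enumerate}
\end{lemma}

\begin{rem}\label{facts}
We use the following consequences freely. Incomparable walls of $w$ have adjacent labels, so an antichain in $\cW(w)$ has at most $N$ members. The set $B(w)=\{s\in S:ws<w\}$ consists of the labels of the maximal walls of $w$, and is a clique. If $s,t\notin B(w)$ are adjacent, then $\cW(wst)=\cW(ws)\cup\cW(wt)$. If $H$ is a non-maximal wall of $w$, then some wall of $w$ above $H$ has a label that does not commute with that of $H$, and $H$ is a non-maximal wall of every $z\ge w$.
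\end{rem}

\begin{lemma}\label{sigma}
Suppose $W$ is infinite and irreducible. There are an integer $m\ge1$ and a map $\sigma:W\to W$, with $\sigma(w)\ge w$ and $|\sigma(w)|=|w|+m$, such that whenever $z\ge\sigma(w)$, every wall in $\cW(\sigma(w),z)$ is above every wall of $w$.
\end{lemma}

\begin{proof}
A closed walk through all vertices of the complement of $\Gamma$ gives a sequence $(s_i)$, of some period $p$, that contains every letter and whose consecutive terms do not commute. Choose $j$ with $s_{j+1}\notin B(w)$, and put $m=2p$ and $\sigma(w)=ws_{j+1}\cdots s_{j+2p}$. Each letter increases the length, because at each later stage $B(\cdot)$ is a clique containing the letter just used. The new walls form a chain $J_1<\dots<J_{2p}$. A wall of $w$ has the label of one of $J_1,\dots,J_p$, so it is below $J_p$. A wall in $\cW(\sigma(w),z)$ has the label of one of $J_{p+1},\dots,J_{2p}$, so it is above $J_p$.
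\end{proof}

\section{CAT(0) spaces and lengths of sets of walls}

Let $W$ act geometrically (properly, cocompactly and by isometries) on a proper CAT(0) space $(X,d)$ with base point $*$. The CAT(0) geometry we need is in \cite[Part II]{BH}. In metric statements we write $w$ for the point $w*$, and we put $\norm x=d(*,x)$. Constants implied by $O(\cdot)$ depend only on $(W,S)$, the action and $*$, and $a\asymp b$ means that $a=O(b)$ and $b=O(a)$. The orbit map is a quasi-isometry, so $\norm w=O(|w|)$ and $|w|=O(\norm w+1)$.

Let $\overline X=X\cup\partial X$. For $x\in\overline X$ with $\norm x\ge\rho$, let $p_\rho(x)$ be the point at distance $\rho$ from $*$ on the segment or ray $[*,x]$, and put
\[
\angle_\rho(x,y)=d(p_\rho(x),p_\rho(y))/\rho .
\]
The sets $U(\xi,\rho,\epsilon)=\{x:\norm x>\rho,\ \angle_\rho(x,\xi)<\epsilon\}$ form a neighborhood basis at $\xi\in\partial X$ in the compact metrizable space $\overline X$. For $x\in X$ and $y\in\overline X$, convexity of the metric gives
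\begin{equation}\label{angle}
\angle_\rho(x,y)\le 2\,d(x,[*,y])/\norm x .
\end{equation}

\begin{lemma}\label{paths}
Every neighborhood $U$ in $\overline X$ of a point $\xi\in\partial X$ contains an open neighborhood $U'$ of $\xi$ such that any two vertices in $U'$ are joined by an edge path with all vertices in $U$.
\end{lemma}

\begin{proof}
Suppose $U\supset U(\xi,\rho,\epsilon)$, and take $U'=U(\xi,M,1/M)$ with $M$ large. Join $u,v\in U'$ by the broken geodesic through $p_M(u)$ and $p_M(v)$, and follow it within distance $O(1)$ by an edge path. By \eqref{angle}, each vertex $x$ of this path has $\norm x\ge M-O(1)$ and $\angle_\rho(x,\xi)=O(1/M)$.
\end{proof}

\begin{lemma}\label{track}
Any $u,v\in W$ are joined by a geodesic of $\Lambda$ that \textbf{tracks} $[u,v]$, meaning that its vertex set is at Hausdorff distance $O(1)$ from $[u,v]$.
\end{lemma}

\begin{proof}
We may assume $u=1$. Choose an edge path $1=g_0,\dots,g_n=v$ and points $*=x_0,\dots,x_n=v$, in order along $[*,v]$, with $d(g_i,x_i)=O(1)$. Suppose the path crosses the wall of a reflection $r$ both before and after $g_i$. Then $r$ moves $x_j$ and $x_l$ by $O(1)$ for some $j\le i\le l$. Since $x\mapsto d(x,rx)$ is convex, $r$ also moves $x_i$ by $O(1)$, and so $|g_i^{-1}rg_i|=O(1)$. Thus for each $i$ there are only $O(1)$ such walls.

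Define $v_i\le v$ by $\cW(v_i)=\cW(v)\cap\bigcup_{j\le i}\cW(g_j)$. These sets grow by at most one wall at a time, so the $v_i$ trace a geodesic from $1$ to $v$. Every wall in $\cW(v_i)\mathbin{\triangle}\cW(g_i)$ is crossed both before and after $g_i$. Hence $d(v_i,x_i)=O(1)$.
\end{proof}

\begin{lemma}\label{phi}
Suppose $W$ is infinite and irreducible. For each $w$, the sequence $\sigma^n(w)$ converges to a point $\phi(w)\in\partial X$. If $w_n\to\xi\in\partial X$, then $\phi(w_n)\to\xi$.
\end{lemma}

\begin{proof}
Let $z\ge\sigma(w)$. By Lemma \ref{sigma}, every geodesic from $1$ to $z$ has a vertex $y$ with $w\le y\le\sigma(w)$. So $d(w,[*,z])=O(1)$ by Lemma \ref{track}, and $\angle_\rho(w,z)=O(1/\norm w)$ whenever the left side is defined. It follows that $p_\rho(\sigma^n(w))$ is a Cauchy sequence for each $\rho$, and that $\angle_\rho(w,\phi(w))=O(1/\norm w)$.
\end{proof}

\begin{defn}
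A set $\cC\subset\cW(z)$ is \textbf{convex} if it contains $I(P,Q)$ for all $P,Q\in\cC$. Equivalently, $\cC=\cW(u,v)$ for some $u\le v\le z$. The element $u^{-1}v$ is the product of the labels of $\cC$ in any linear extension, so it depends only on $\cC$. We say $\cC$ \textbf{spells} this element, and put $\norm\cC=d(u,v)$.
\end{defn}

The next lemma says that lengths add in series and obey Pythagoras in parallel.

\begin{lemma}\label{length}
Let $\cA,\cB,\cC$ be convex subsets of $\cW(z)$.
\begin{enumerate}
\item $\norm\cC=\norm\cA+O(|\cA\mathbin{\triangle}\cC|)$.
\item If $\cA,\cB\subset\cC$ and $P<Q$ for all $P\in\cA$ and $Q\in\cB$, then
\[
\norm\cC=\norm\cA+\norm\cB+O(|\cC-\cA-\cB|+1).
\]
\item If $\cA$ has a greatest element and no wall in $\cA$ is comparable with a wall in $\cB$, then $\cA\cup\cB$ is convex and
\[
\norm{\cA\cup\cB}=\sqrt{\norm\cA^2+\norm\cB^2}+O(1).
\]
\end{enumerate}
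\end{lemma}

\begin{proof}
(1) Since $\cA\cap\cC$ is convex, we may assume $\cA\subset\cC=\cW(u,v)$. Then $\cA=\cW(u',v')$ with $u\le u'\le v'\le v$, and the triangle inequality applies.

(2) Let $\cC=\cW(u,v)$. A geodesic tracking $[u,v]$ has a vertex $y$ at which it has crossed all of $\cA$ and none of $\cB$. Then $d(u,v)=d(u,y)+d(y,v)+O(1)$. Now use (1) to compare $\cW(u,y)$ with $\cA$ and $\cW(y,v)$ with $\cB$.

(3) Convexity is clear. Let $\cA$ spell $u=s_1\cdots s_ns$ and let $\cB$ spell $v$. Each letter of $u$ commutes with each letter of $v$. Since $\cA$ has a greatest element, each $s_i$ is followed in $u$ by some letter that does not commute with it. So the word $s_1\cdots s_nss_n\cdots s_1$ for the reflection $r=usu^{-1}$ is geodesic, and its middle wall is comparable with all its other walls. Thus every geodesic from $1$ to $r$ passes through $u$. As $d(u,r)=\norm u+O(1)$, Lemma \ref{track} shows that the midpoint $x$ of $[*,r]$ is within $O(1)$ of $u$.

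This midpoint is the point nearest to $*$ in the convex fixed set of $r$, and that set also contains $vx$. Therefore $\norm{vx}^2\ge\norm x^2+d(x,vx)^2$ \cite[II.2.4]{BH}. With $L=\sqrt{\norm u^2+\norm v^2}$, this says $\norm{uv}\ge L-O(1)$. In the same way $\norm{uv^{-1}}\ge L-O(1)$. In a CAT(0) quadrilateral, the squares of the diagonals sum to at most the squares of the sides, by \cite[II.1.11]{BH} and the Euclidean case. For the quadrilateral $*,u,uv,v$ this reads $\norm{uv}^2+\norm{uv^{-1}}^2\le2L^2$. Hence $\norm{uv}\le L+O(1)$.
\end{proof}

For direct products we use \cite[Corollary 10]{Mon}: if a group $G_1\times\dots\times G_p$ acts by isometries on a proper CAT(0) space and fixes no boundary point, then some non-empty closed convex invariant subspace splits, isometrically and equivariantly, as a product $X_1\times\dots\times X_p$ of $G_i$-spaces.

\begin{lemma}\label{join}
If $W=W_1\times\dots\times W_p$, then $\partial X$ is a join $\partial X_1*\dots*\partial X_p$, where $W_i$ acts geometrically on the CAT(0) space $X_i$. It is locally connected iff every $\partial X_i$ is.
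\end{lemma}

\begin{proof}
An involution that fixes a boundary point preserves its Busemann functions. These are unbounded, so by cocompactness $W$ fixes no boundary point. The action on the resulting subspace $\prod X_i$ is geometric. So each $W_i$ acts geometrically on $X_i$, and $\partial X=\partial(\prod X_i)$ is the join \cite[II.8.11]{BH}. Discard any empty $\partial X_i$. The join is then a quotient of the product of $\prod\partial X_i$ with a simplex, and it contains the product with the open simplex as an open subset. This gives the last assertion.
\end{proof}

\section{Local connectivity and the pushing construction}

\begin{defn}\label{vfs}
Let $D\subset C\subset S$. The pair $(C,D)$ is a \textbf{virtual factor separator} if $C$ separates $\Gamma$, the set $C-D$ is a clique contained in $\lk(D)$, and $\lk(D)$ contains two letters that do not commute.
\end{defn}

Through Proposition \ref{lc}, assume that $W$ is infinite and irreducible and has no virtual factor separator. Fix $\sigma$ and $m$ as in Lemma \ref{sigma}.

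\begin{lemma}\label{link}
Let $H$ be a non-maximal wall of $y$. Let $G(y)$ be the set of letters $t\notin B(y)$ for which the wall between $y$ and $yt$ is above $H$. Then $G(y)$ spans a non-empty connected subgraph of $\Gamma$, and every other letter is adjacent to a letter of $G(y)$.
\end{lemma}

\begin{proof}
Let $T$ be the set of labels of the walls of $y$ above $H$, including $H$. It contains two letters that do not commute. Put $D=\lk(T)$ and $C=D\cup B(y)$. By Lemma \ref{heap}(3), $G(y)=S-C$. In particular $G(y)\supset T-B(y)\ne\emptyset$. A maximal wall of $y$ is either above $H$ or incomparable with all walls of $y$ above $H$, so the clique $B(y)$ lies in $T\cup D$. Hence, for every $C'\subset C$, the pair $(C',C'\cap D)$ would be a virtual factor separator if $C'$ separated $\Gamma$. So neither $C$ nor any $C-\{a\}$ separates $\Gamma$, which is the assertion.
\end{proof}

\begin{defn}
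A \textbf{coloring} is a function $c$ on $W$ such that $c\circ\sigma=c$. A vertex $w$ is \textbf{mixed} if $c(ws)\ne c(w)$ for some letter $s\notin B(w)$.
\end{defn}

Fix a coloring. No constant or threshold below depends on it. The next lemma is the basic move.

\begin{lemma}\label{push}
Let $w$ be mixed, $H$ a non-maximal wall of $w$, and $n\ge1$ an integer. There is a mixed $z\ge w$ with $n\le|z|-|w|\le n+m$ such that all but at most $m+1$ walls in $\cW(w,z)$ are above $H$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of $y\ge w$ such that all but at most $m+1$ walls in $\cW(w,y)$ are above $H$. Call $|y|-|w|$ the level of $y$. Choose $s\notin B(w)$ with $c(ws)\ne c(w)$. By Lemma \ref{sigma}, the forward $\sigma$-orbits of $w$ and $ws$ lie in $Y$. Each contains a vertex with level in $[n,n+m]$, and these two vertices have different colors. Join them by an edge path that descends to $w$ and then ascends. It lies in $Y$ and has levels at most $n+m$.

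Suppose a lowest vertex $y$ of the path has level less than $n$. Its neighbors on the path are $ya$ and $yb$, with $a,b\notin B(y)$. By Lemma \ref{link} there is a path $a=t_0,\dots,t_l=b$ in $\Gamma$ with interior vertices in $G(y)$, each edge of which has an end in $G(y)$. Replace $ya,y,yb$ by
\[
yt_0,\ yt_0t_1,\ yt_1,\ yt_1t_2,\ \dots,\ yt_l .
\]
The new vertices lie in $Y$, because $\cW(yt_it_{i+1})=\cW(yt_i)\cup\cW(yt_{i+1})$. Their levels exceed that of $y$ and are at most $n+1$. After finitely many replacements, all levels lie in $[n,n+m]$. Some edge of the path has ends of different colors, and we take $z$ to be its lower end.
\end{proof}

Repeated short pushes give a long push whose walls nearly all lie below a single wall.

\begin{lemma}\label{thread}
Let $w$ be mixed, $H$ a non-maximal wall of $w$, and $\lambda\ge0$. There are a mixed $z\ge w$ and a non-maximal wall $H'\ge H$ of $z$ such that $d(w,z)=\lambda+O(\sqrt\lambda+1)$ and all but $O(\sqrt\lambda+1)$ walls in $\cW(w,z)$ lie in $I(H,H')$.
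\end{lemma}

\begin{proof}
Put $n=\lceil\sqrt\lambda\,\rceil+m+N+2$, $w_0=w$ and $H_0=H$. Obtain $w_j$ by applying Lemma \ref{push} to $w_{j-1}$, $H_{j-1}$ and $n$. More than $N$ walls of the block $\cW_j=\cW(w_{j-1},w_j)$ are above $H_{j-1}$. Let $H_j$ be one of them that is not a maximal wall of $w_j$. Stop at the first $p$ with $d(w,w_p)\ge\lambda$, and put $z=w_p$ and $H'=H_p$. Then $d(w,z)=\lambda+O(n)$ and $p=O(n)$.

Each block $\cW_j$ has $O(n)$ walls, and at most $m+1$ of them are not above $H_{j-1}$. So it suffices to show that for only $O(1)$ indices $j\ge2$ is there a wall $J\in\cW_j$ that is above $H_{j-1}$ but not below $H'$.

Call a wall \emph{last} if it is the greatest wall with its label below $H'$. There are at most $N$ last walls. Given $J$ as above, take a chain from $H_{j-1}$ to $J$ in which consecutive labels are not adjacent. It has consecutive members $P<Q$ with $P\le H'$ and $Q\not\le H'$. The last wall $P'$ with the label of $P$ is comparable with $Q$, and it cannot be above $Q$. Thus $H_{j-1}\le P'\le J$, which forces $P'\in\cW_{j-1}\cup\cW_j$. So there are at most $2N$ such indices $j$.
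\end{proof}

\begin{defn}
A collection of walls \textbf{misses} a wall $J$ if $J$ is below none of them. For $1\le k\le N$ put $\beta_k=5^{k-N-2}$. The \textbf{rank} of $w$ is the least $k$ such that some $k$ non-maximal walls of $w$, not necessarily distinct, miss at most $|w|^{1-4\beta_k}$ walls of $w$.
\end{defn}

The rank is defined when $|w|$ is large. Indeed, the maximal members of the set of non-maximal walls of $w$ number at most $N$, and they miss at most $N$ walls of $w$. All that matters about the exponents is that $\beta_k=5\beta_{k-1}$ and $\beta_k\le1/25$.

\begin{lemma}\label{step}
Let $w$ be mixed of rank $k$, with $R=|w|$ sufficiently large, and put $\theta=R^{-\beta_k}$. There is a mixed $z\ge w$ of rank at most $k$, with $|z|-|w|\asymp\theta R$, such that either $z$ has rank less than $k$ or $d(w,[*,z])=O(\theta^2R)$.
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_k$ be non-maximal walls of $w$ that miss at most $\theta^4R$ walls of $w$. Note that $\theta^5R\ge R^{4/5}$, which is much larger than $\sqrt R$. We make short pushes to measure the direction of the incoming geodesic, and then long pushes in that direction.

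Apply Lemma \ref{thread} $k$ times in succession, starting from $w$, and using $H_i$ and $\lambda=\theta^2R$ the $i$th time. This gives a mixed $y\ge w$ and non-maximal walls $H_i'\ge H_i$ of $y$. On a geodesic tracking $[*,y]$, let $q$ be the first vertex at which all the $H_i$ have been crossed. Put
\[
\cA_i=I(H_i,H_i')-\cW(q),\qquad a=\Bigl(\sum_i\norm{\cA_i}^2\Bigr)^{1/2}.
\]
The set $\cW(q,y)$ contains every $\cA_i$, and it contains at most $\theta^4R$ walls of $w$. So it has $O(\theta^2R)$ members, and all but $O(\theta^4R)$ of them lie in $\bigcup\cA_i$. If $H_i$ is the wall crossed just before $q$, then $\cA_i=I(H_i,H_i')-\{H_i\}$ contains all but $O(\sqrt R)$ walls of the $i$th push. Hence $a\asymp\theta^2R$.

Starting from $y$, apply Lemma \ref{thread} $k$ more times, using $H_i'$ and $\lambda=\norm{\cA_i}/\theta$ the $i$th time. This gives a mixed $z\ge y$ with $|z|-|w|\asymp\theta R$, and non-maximal walls $H_i''\ge H_i'$ of $z$. These miss at most $\theta^4R+O(\sqrt R)$ walls of $z$. Since $|z|^{1-4\beta_k}-\theta^4R\asymp\theta^5R$, the rank of $z$ is at most $k$.

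\medskip
\noindent\textbf{Case 1:} $H_i\le H_j''$ for some $i\ne j$.

Each of $H_1,\dots,H_k$ is then below one of the $k-1$ walls $H_l''$ with $l\ne i$. The number of walls of $z$ that these miss is at most $\theta^4R+|z|-|w|=O(R^{1-5\beta_{k-1}})$. So $z$ has rank less than $k$.

\medskip
\noindent\textbf{Case 2:} $H_i\not\le H_j''$ whenever $i\ne j$.

Now the intervals $I(H_i,H_i'')$ are disjoint, and walls in different intervals are incomparable. Put
\[
\cB_i=I(H_i',H_i'')-\cW(y),\qquad \cC_i=I(H_i,H_i'')-\cW(q),
\]
and write $\approx$ for equality up to $O(\theta^4R)$. Each $\cB_i$ lies in $\cW(y,z)$ and contains all but $O(\sqrt R)$ walls of the $i$th long push. As the $\cB_i$ are disjoint, $\cB_i$ differs from the set of walls of that push by $O(\sqrt R)$ walls. Moreover, all but $O(\theta^4R)$ walls in $\cW(q,z)$ lie in $\bigcup(\cA_i\cup\cB_i)$. Since $\cA_i\cup\cB_i\subset\cC_i\subset\cW(q,z)$ and the $\cC_i$ are disjoint, $|\cC_i-\cA_i-\cB_i|=O(\theta^4R)$. The walls in $\cA_i$ are below $H_i'$ and those in $\cB_i$ are strictly above it. So parts (1) and (2) of Lemma \ref{length} give
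\[
\norm{\cB_i}\approx\theta^{-1}\norm{\cA_i},\qquad \norm{\cC_i}\approx(1+\theta^{-1})\norm{\cA_i}.
\]
Each of $\cA_i,\cB_i,\cC_i$ is empty or has a greatest element. Apply part (3) repeatedly to $\bigcup\cA_i$, $\bigcup\cB_i$ and $\bigcup\cC_i$, and use part (1) to compare these with $\cW(q,y)$, $\cW(y,z)$ and $\cW(q,z)$. We get
\[
d(q,y)\approx a,\qquad d(y,z)\approx a/\theta,\qquad d(q,z)\approx a+a/\theta .
\]

The same estimates hold for a point $q'\in[*,y]$ within $O(1)$ of $q$. Let $\psi$ be the comparison angle at $y$ of the triangle $q',y,z$. By the law of cosines,
\[
1+\cos\psi=\frac{(d(q',y)+d(y,z))^2-d(q',z)^2}{2\,d(q',y)\,d(y,z)}=O(\theta^4R/a)=O(\theta^2),
\]
so $\pi-\psi=O(\theta)$. In a CAT(0) space, lengthening a side does not decrease the comparison angle. So the comparison angle at $y$ of the triangle $*,y,z$ is also $\pi-O(\theta)$, and the CAT(0) inequality gives $d(y,[*,z])=O(\theta\,d(y,z))=O(\theta^2R)$. Finally, $d(w,y)=O(\theta^2R)$.
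\end{proof}

\begin{lemma}\label{escape}
Given $\rho,\epsilon>0$, every mixed vertex $w$ with $|w|$ sufficiently large begins an infinite sequence $w=w_0<w_1<\cdots$ of mixed vertices with $\angle_\rho(w,w_n)<\epsilon$ for all $n$.
\end{lemma}

\begin{proof}
Obtain $w_{n+1}$ from $w_n$ by Lemma \ref{step}, with parameters $R_n$ and $\theta_n$. Put $\beta=\beta_1$, so that $\theta_n\le R_n^{-\beta}$. The rank drops at fewer than $N$ steps, and at each of these \eqref{angle} gives $\angle_\rho(w_n,w_{n+1})=O(\theta_n)=O(R_0^{-\beta})$. At every other step, \eqref{angle} and $R_{n+1}-R_n\asymp\theta_nR_n$ give
\[
\angle_\rho(w_n,w_{n+1})=O(\theta_n^2)=O(\theta_nR_n^{-\beta})=O(R_n^{-\beta}-R_{n+1}^{-\beta}).
\]
Summing, $\angle_\rho(w,w_n)=O(|w|^{-\beta})$.
\end{proof}

\begin{prop}\label{lc}
If $W$ is infinite and irreducible and has no virtual factor separator, then $\partial X$ is locally connected.
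\end{prop}

\begin{proof}
Given $\xi\in\partial X$ and $\rho,\epsilon>0$, let $V=\{\eta\in\partial X:\angle_\rho(\xi,\eta)\le3\epsilon\}$. It suffices to show that the component of $\xi$ in $V$ is a neighborhood of $\xi$. Choose a neighborhood $U\subset U(\xi,\rho,\epsilon)$ of $\xi$ whose vertices are all long enough for Lemma \ref{escape}. This choice involves no coloring. Let $U'$ be given by Lemma \ref{paths}.

Suppose some $\eta\in U'\cap\partial X$ is outside the component. Components and quasi-components of a compact metric space agree, so $V$ is a disjoint union of closed sets $V_0\ni\xi$ and $V_1\ni\eta$. Put $V_2=\partial X-V$, and set $c(w)=i$ when $\phi(w)\in V_i$. This is a coloring, since $\phi\circ\sigma=\phi$. If $\zeta\in V_i$ and $\angle_\rho(\xi,\zeta)<3\epsilon$, then $V_i$ is a neighborhood of $\zeta$ in $\partial X$, and so by Lemma \ref{phi} all vertices near $\zeta$ have color $i$.

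In particular $U'$ contains vertices of colors $0$ and $1$. An edge path in $U$ between them contains a mixed vertex $w$. The mixed vertices $w_n$ of Lemma \ref{escape} have a subsequence converging to some $\zeta\in\partial X$ with $\angle_\rho(\xi,\zeta)\le2\epsilon$. Their neighbors in $\Lambda$ converge to $\zeta$ as well. So some $w_n$ has the same color as all its neighbors, a contradiction.
\end{proof}

We turn to the converse.

\begin{prop}\label{nonlc}
If $W$ is irreducible, $|S|\ge3$, and there is a virtual factor separator $(C,D)$, then $\partial X$ is not locally connected.
\end{prop}

\begin{proof}
Partition $S-C$ into non-empty sets $S^+$ and $S^-$ with no edge between them. For $w\notin\langle C\rangle$, consider the minimal members of the set of walls of $w$ with labels outside $C$. Their labels form a clique, so they all lie in $S^+$ or all lie in $S^-$. This assigns a sign to $w$, which is shared by all $z\ge w$. Thus the sign is constant on edge paths that avoid $\langle C\rangle$. Let $\Omega$ be the complement in $\partial X$ of the limit set of $\langle C\rangle$. By Lemma \ref{paths}, all vertices near a given point of $\Omega$ have the same sign. This defines a locally constant sign on the open set $\Omega$.

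Choose non-commuting letters $s,t\in\lk(D)$ and put $g=st$. The group $\langle D\rangle$ has finite index in $\langle C\rangle$, so it has the same limit set. It commutes with $g$, so $g\Omega=\Omega$. Since $g$ has infinite order, it has an axis, and $g^n$ converges to a point $\xi\in\partial X$ fixed by $g$. By Lemma \ref{track}, a ray from $*$ to a limit point of $\langle D\rangle$ stays within $O(1)$ of $\langle D\rangle$. But $g^n$ stays a bounded distance from $[*,\xi]$ and has word distance $2n$ from $\langle D\rangle$. So $\xi\in\Omega$, and we may assume its sign is $+$.

Take a path in the complement of $\Gamma$ from a letter of $S^-$ to a letter other than $s$ and $t$, and let $y$ be the product of its vertices. Then $y$ has sign $-$, and its walls form a chain, with greatest element $J$, say. The wall $g^nJ$ separates $g^n$ from $g^ny$, and its label shows that it is not a wall of $g^n$. So it separates $g^n$ from every $z\ge g^ny$. For such $z$ we get $J\in\cW(g^{-n}z)$, so $g^{-n}z\ge y$, and $g^{-n}z$ has sign $-$.

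By Lemma \ref{phi}, the points $\eta_n=\phi(g^ny)$ converge to $\xi$. If $\xi$ had a connected neighborhood $V\subset\Omega$, then $V$ would contain some $\eta_n$. The connected set $g^{-n}V\subset\Omega$ would then contain both $\xi$, of sign $+$, and $g^{-n}\eta_n$, of sign $-$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{allornone}]
Let $S_1,\dots,S_p$ be the vertex sets of the components of the complement of $\Gamma$. Then $W$ is the product of the irreducible groups $W_i=\langle S_i\rangle$. Take $X_i$ as in Lemma \ref{join}. If $|S_i|\le2$, then $\partial X_i$ is finite. By Lemma \ref{join} and the two propositions, $\partial X$ is locally connected iff no $(W_i,S_i)$ with $|S_i|\ge3$ has a virtual factor separator. This proves the corollary.

In the theorem no $S_i$ has exactly two elements, and a single letter admits no separator. So it remains to see that $(W,S)$ has a virtual factor separator iff some $(W_i,S_i)$ has one. Given one for $(W_i,S_i)$, add $S-S_i$ to both of its sets. Conversely, let $(C,D)$ be one for $(W,S)$, with non-commuting $s,t\in\lk(D)$. Since $\Gamma-C$ is disconnected, $S-C$ lies in a single $S_i$. The letters $s$ and $t$ lie in a common $S_j$, and they are not both in the clique $C-D$, so $j=i$. Then $(C\cap S_i,D\cap S_i)$ is a virtual factor separator for $(W_i,S_i)$.
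\end{proof}

\begin{proof}[Proof of Theorem \ref{CMthm}]
Part (2) is a case of Theorem \ref{main}. For part (1) we recall two criteria. A right-angled Coxeter group is word hyperbolic iff its graph has no induced $4$-cycle \cite{Mss}. An infinite one is one-ended iff no clique separates its graph \cite[Corollary 16]{MT1}.

The group $A$ is infinite because $W$ is one-ended. Its graph has no induced $4$-cycle because $W$ has no visual $(\Dih)^3$. So $A$ is hyperbolic, and each of its CAT(0) boundaries is homeomorphic to its Gromov boundary $\partial A$. By Lemma \ref{join}, $\partial X$ is the suspension of $\partial A$, and it is locally connected iff $\partial A$ is.

If $A$ is two-ended, then $\partial A$ consists of two points and is locally connected. Otherwise $A$ has no visual direct factor $\Dih$, since the complementary factor would have to be finite. So Theorem \ref{main} applies to $A$. In a virtual factor separator $(C,D)$ for $A$, the absence of induced $4$-cycles makes $D$, and hence $C$, a clique. Conversely, a separating clique $C$ gives the virtual factor separator $(C,\emptyset)$. Thus $\partial A$ fails to be locally connected iff $A$ is not one-ended, that is, iff $A$ has infinitely many ends.
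\end{proof}

\section{An example}

Let $L$ be the barycentric subdivision of the boundary of the $5$-simplex, and let $\Gamma$ be its $1$-skeleton. The vertices are the proper non-empty subsets of $\{1,\dots,6\}$, and two are adjacent when one contains the other. The three pairs
\[
\{1\},\{2\};\qquad\{1,2,3\},\{1,2,4\};\qquad\{1,2,3,4,5\},\{1,2,3,4,6\}
\]
generate a visual $(\Dih)^3$, so \cite{CM} does not apply. The link of $\{1,2,3\}$ separates $\Gamma$ and is a join of two hexagons. It is therefore a product separator, so \cite{MRT} does not apply either.

Suppose $(C,D)$ were a virtual factor separator, with non-commuting $s,t\in\lk(D)$. The full subcomplex on $C$ would separate the $4$-sphere $L$, so by Alexander duality its third cohomology would be non-zero. It could not be a cone, so $C=D$. Its suspension by $s$ and $t$ would then have non-zero fourth cohomology, and would be all of $L$. But $L$ is not a suspension, since each vertex is non-adjacent to at least two others. By Theorem \ref{main}, every CAT(0) boundary of this group is locally connected.

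\section{A closing comment}

Camp and Mihalik end \cite{CM} by suggesting that some notion of slope might handle more than two directions. The vector $(\norm{\cA_1},\dots,\norm{\cA_k})$ in Lemma \ref{step} is such a slope. It is easy to use here because it is measured afresh at each step, and at one vertex only. The directions chosen at different vertices never have to be compared, and so their number does not matter.

\end{document}
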